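\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\dv}{div}

\title{Optimal droplets in the Riesz liquid drop model\\ in dimensions four to seven}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the shape that has the least energy per unit mass in the liquid drop model in $\R^n$ with repulsive kernel $|x|^{-\alpha}$. For $n\ge4$ this shape had been identified only for $(n,\alpha)=(4,2)$ and for sufficiently small $\alpha$. We prove that in $\R^4$ it is a ball for every $0<\alpha\le2$. The same holds for $n=5,6,7$ when $0<\alpha\le2^{5-n}$. Equivalently, we find the sharp lower bound for the Riesz energy of a set in terms of its volume and perimeter. As a consequence, balls are the only minimizers up to more than seventy percent of the conjectured critical mass. We also determine the minimal energy exactly for all large masses, and show that the generalized minimizers then consist of equal balls. The proof rests on an identity, valid in every dimension $n\ge3$ for $\alpha\le n-2$, that splits the Riesz energy into a moment of the torsion function and a nonnegative remainder.
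\end{abstract}

\tableofcontents

\section{Introduction}

In Gamow's model \cite{gamow}, an atomic nucleus is a drop of incompressible, uniformly charged liquid. Surface tension holds the drop together, while electrostatic repulsion tends to break it up. The balance between them selects a most tightly bound nucleus and explains the fission of heavy ones (see \cite{cmt} for a survey). In general dimension, and with a Riesz kernel in place of the Coulomb kernel, the energy of a drop $\Om\subset\R^n$ is
\begin{align}\label{E}
 E(\Om):=P(\Om)+D(\Om),\qquad
 D(\Om):=\frac12\int_\Om\int_\Om\frac{dx\,dy}{|x-y|^\alpha},
\end{align}
where $P$ is the perimeter and $0<\alpha<n$. At fixed mass $|\Om|$ the ball minimizes $P$ and maximizes $D$, so symmetrization does not identify the minimizers of $E$.

For $(n,\alpha)=(3,1)$, Choksi and Peletier \cite{cp} conjectured that balls are the minimizers up to the mass $m_*$ at which one ball has the energy of two distant balls of half the mass, and that there are no minimizers beyond $m_*$. Frank \cite{frank} asked for which $n$ and $\alpha$ this picture is correct. A central part of the question concerns the most tightly bound drop:
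\begin{center}
\emph{Is the energy per unit mass $E(\Om)/|\Om|$ minimized by a ball?}
\end{center}
For $(n,\alpha)=(3,1)$ the existence of a minimizer of this quotient was proved in \cite{fl,kmn}. Its infimum is the leading coefficient of the minimal energy at large mass. The answer depends on the kernel, since for suitably screened interactions long cylinders do better than balls \cite{bmp}.

Balls are known to minimize $E$ at small mass \cite{km,julin,bc,ffmmm}. Minimizers exist up to $m_*$ \cite{fn}, and for $\alpha\le2$ they do not exist at large mass \cite{km,lo,fn}. Bonacini and Cristoferi \cite{bc} showed that all minimizers are balls if $\alpha$ lies below a non-explicit constant depending on $n$. In three dimensions the problem was solved recently: by Chodosh and Gianocca \cite{cg} for $\alpha=1$, by Gao and Zhang \cite{gz3} for $\alpha$ near $1$, and by Deng and Luo \cite{dl}, with the help of numerical estimates, for all $\alpha$. The case $(n,\alpha)=(2,1)$ is treated in \cite{lw}. The work closest to ours is that of Gao and Zhang \cite{gz4}, who solved the Newtonian case $(n,\alpha)=(4,2)$. To our knowledge, it is the only case with $n\ge4$ in which the optimal shape has been found outside the perturbative regime of \cite{bc}.

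Here we answer the above question in dimension four for all $0<\alpha\le2$, the whole range covered by the nonexistence theorem of \cite{fn}. We also answer it in dimensions five, six and seven for $\alpha$ up to $1$, $\frac12$ and $\frac14$, respectively. In all these cases we deduce that the conjectured description of the minimizers holds for all masses up to $m_*/\sqrt2$, and that the conjectured formula for the minimal energy holds for all large masses.

In \cite{cg,gz4} the Euler--Lagrange equation is integrated against the equilibrium measure of the drop, whose Newtonian potential is constant inside. For other kernels this constancy is lost. We use instead the torsion function $u$ and the divergence-free field $c=x+\frac12\nabla u$, which is constant precisely for balls. The use of the torsion function in curvature problems goes back to Reilly and Ros (see \cite{ros}), and we rely on the auxiliary function of Weinberger \cite{weinberger}. In the plane, the field $c$ was used as a variation by G\'omez-Serrano, Park, Shi and Yao \cite{gpsy} to prove symmetry of vortex patches. Our main new ingredient is a pair of integration by parts formulas on $\Om\times\Om$. They express both the variation of $D$ along $c$ and the excess of $D$ over a moment of $u$ as weighted integrals of $|c(x)-c(y)|^2$. The two weights can be compared pointwise, so that no bound on the mass or the diameter of the drop is needed.

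We do not prove the full conjecture of Choksi and Peletier in these dimensions: a bounded interval of masses, which contains $m_*$, remains open when $(n,\alpha)\ne(4,2)$. Our restriction on $\alpha$ comes from the constant in Proposition \ref{prp-moment}, and we do not claim that it is optimal. In particular, we do not address the existence of large minimizers for $\alpha>2$.

\paragraph{Organization of the paper.}
Sec.~\ref{sec-setting} fixes the setting and lists the results that we quote. The main results are stated in Sec.~\ref{sec-main}. In Sec.~\ref{sec-riesz} we derive the identity for the Riesz energy, and in Sec.~\ref{sec-torsion} we bound the relevant moment of the torsion function from below. Sec.~\ref{sec-proof} combines the two to prove Theorem \ref{thm-main}. Large masses are treated in Sec.~\ref{sec-large}. A lemma on angular averages is proved in the Appendix.

\paragraph{Notation.}
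We write $B_R$ for the ball of radius $R$ about the origin, $\omega_n:=|B_1|$, and
\[
 s:=n-\alpha .
\]
Sets that differ by a null set are identified. A set is called \emph{regular} if it is nonempty, bounded and open, with boundary of class $C^{2,\beta}$ for some $\beta>0$. Its outer normal is $\nu$, and $H$ is the sum of its principal curvatures, positive for balls. The symbol $\iint$ denotes integration over $\Om\times\Om$ with respect to $dx\,dy$.

\section{Mathematical setting and scaling}\label{sec-setting}

Throughout the paper, $n\ge3$ and $0<\alpha\le n-2$, so that $2\le s<n$.

\paragraph{The minimization problem.}
For $m>0$ let
\[
 e(m):=\inf_{|\Om|=m}E(\Om),\qquad f(m):=\frac{e(m)}m .
\]
A \emph{minimizer} is a set with $E(\Om)=e(|\Om|)$. Placing almost optimal sets far apart shows that $e$ is subadditive. Since $E(\tau\Om)=\tau^{n-1}P(\Om)+\tau^{n+s}D(\Om)$, dilation and the isoperimetric inequality give
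\begin{align}\label{scal}
 e(m)\le e(\tau m)\le\tau^2e(m)\quad(\tau\ge1),
 \qquad f(m)\ge n(\omega_n/m)^{1/n}.
\end{align}
In particular, $f$ is continuous and $f(m)\to\infty$ as $m\to0$.

Following Kn\"upfer, Muratov and Novaga \cite{kmn}, we call a finite collection $(\Om_1,\dots,\Om_N)$ of minimizers a \emph{generalized minimizer} of mass $m$ if $\sum_i|\Om_i|=m$ and $\sum_iE(\Om_i)=e(m)$.

\paragraph{Balls.}
Let $d_s:=D(B_1)/\omega_n$, and let $e_B(m)$ be the energy of a ball of mass $m$. The energy per unit mass of $B_R$ is $n/R+d_sR^s$. The optimal radius, mass and value are
\begin{align}\label{R0}
 R_0:=\Big(\frac n{s\,d_s}\Big)^{1/(s+1)},\qquad
 m_0:=\omega_nR_0^n,\qquad f_0:=\frac{s+1}s\,\frac n{R_0}.
\end{align}
Note that $sD(B_R)\le P(B_R)$ if and only if $R\le R_0$. The mass $m_*$ is defined by $e_B(m_*)=2e_B(m_*/2)$. With $L:=(\log2)/(2n)$ this gives
\[
 \Big(\frac{m_*}{m_0}\Big)^{\frac{s+1}n}
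 =s\,\frac{2^{1/n}-1}{1-2^{-s/n}}
 =2^{\frac{s+1}{2n}}\,\frac{s\sinh L}{\sinh(sL)},
 \qquad\text{hence}\qquad m_0>\frac{m_*}{\sqrt2}.
\]

\paragraph{Known results.}
The proof of the main theorem uses two facts from the literature.
\begin{itemize}
\item[(K1)] If $e(m)<e(m')+e(m-m')$ for all $0<m'<m$, then $e(m)$ is attained \cite[Theorem 3.1 and Remark 3.7]{fl}.
\item[(K2)] If $n\le7$, every minimizer $\Om$ is regular and connected \cite[Theorem 2.7]{bc}. It satisfies, for some $\lambda\in\R$, the Euler--Lagrange equation
\begin{align}\label{EL}
 H+v=\lambda\quad\text{on }\p\Om,\qquad v(x):=\int_\Om\frac{dy}{|x-y|^\alpha}.
\end{align}
\end{itemize}
Three more facts are needed only in Sec.~\ref{sec-large}.
\begin{itemize}
\item[(K3)] If $\alpha\le2$, the masses of minimizers are bounded above \cite[Theorem 3]{fn}.
\item[(K4)] There is $\delta=\delta(n,\alpha)>0$ such that $|\Om\cap(x+B_1)|\ge\delta\min\{1,|\Om|\}$ for every minimizer $\Om$ and a.e.\ $x\in\Om$ \cite[Lemma 4.3]{km}.
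\item[(K5)] If $0<\gamma<\frac{n+1}\alpha R_0^{s+1}$, then $B_1$ minimizes $P+\gamma D$ among the sets of volume $\omega_n$ in some $L^1$-neighborhood of $B_1$. This is \cite[Theorem 1.5]{ffmmm} after rescaling.
\end{itemize}

\paragraph{The torsion function.}
For a regular set $\Om$, let $u\in C^2(\overline\Om)\cap C^\infty(\Om)$ solve
\begin{align}\label{u}
 -\Delta u=2n\quad\text{in }\Om,\qquad u=0\quad\text{on }\p\Om.
\end{align}
Then $u>0$ in $\Om$. We define
\begin{align}\label{pcr}
 p:=-\tfrac12\nabla u,\qquad c:=x-p,\qquad\rho:=\sqrt{|p|^2+u},
\end{align}
so that $\dv p=n$ and $\dv c=0$. By Hopf's lemma, $\rho>0$ on $\overline\Om$ and $p=\rho\nu$ on $\p\Om$. If $\Om$ is a ball, then $c$ is its center and $\rho$ is its radius. In general, one may think of $c(x)$ and $\rho(x)$ as the center and the radius of the ball that $\Om$ resembles when seen from $x$. Finally, we set
\begin{align}\label{ks}
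 k_s:=\Big(n\int_0^1(1-r^2)^{s/2}r^{n-1}\,dr\Big)^{-1}
 =\frac{\Gamma(\frac{n+s}2+1)}{\Gamma(\frac n2+1)\,\Gamma(\frac s2+1)}.
\end{align}
This constant increases with $s$, and $k_s\int_\Om u^{s/2}\,dx=|\Om|$ for $\Om=B_1$.

\section{Statement of the main results}\label{sec-main}

Our results on the liquid drop energy hold under the assumption
\begin{align}\label{range}
 4\le n\le7,\qquad0<\alpha\le2^{5-n}.
\end{align}
The first one identifies the most tightly bound drop.

\begin{theorem}[Optimal energy per unit mass]\label{thm-main}
Assume \eqref{range}, and let $\Om\subset\R^n$ have finite perimeter and $0<|\Om|<\infty$. Then
\begin{align}\label{main1}
 E(\Om)\ge f_0|\Om|,
\end{align}
with equality if and only if $\Om$ is a ball of radius $R_0$. Moreover,
\begin{align}\label{main2}
 D(\Om)\ge d_s|\Om|\Big(\frac{n|\Om|}{P(\Om)}\Big)^{s},
\end{align}
with equality if and only if $\Om$ is a ball.
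\end{theorem}

The endpoint case $(n,\alpha)=(4,2)$ is \cite[Proposition 2.4]{gz4}, which our proof does not use. Note that any number of equal balls far from each other gives almost equality in \eqref{main2}. For the problem at fixed mass, the theorem has the following consequence.

\begin{corollary}[Minimizers: an explicit range of masses]\label{cor-balls}
Assume \eqref{range}.
\begin{itemize}
\item[i)] For $0<m\le m_0$, and in particular for $m\le m_*/\sqrt2$, balls are the only minimizers of mass $m$.
\item[ii)] We have $e(m)=f_0m$ if and only if $m/m_0\in\N$. There is no minimizer of mass $jm_0$ for any integer $j\ge2$.
\end{itemize}
\end{corollary}

For large masses we obtain a complete description.

\begin{theorem}[Generalized minimizers: large masses]\label{thm-large}
Assume \eqref{range}. There is $M=M(n,\alpha)$ such that for every $m\ge M$,
\[
 e(m)=\min_{j\in\N}\,j\,e_B(m/j),
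\]
and every generalized minimizer of mass $m$ consists of balls of equal radius.
\end{theorem}

Along the way we prove a sharp inequality that needs no restriction on the dimension.

\begin{theorem}[Riesz energy and torsion]\label{thm-torsion}
Let $n\ge3$ and $0<\alpha\le n-2$. Every regular set $\Om\subset\R^n$ satisfies
\[
 D(\Om)\ge d_sk_s\int_\Om u^{s/2}\,dx,
\]
with equality if and only if $\Om$ is a ball.
\end{theorem}

A related sharp inequality for the Newtonian kernel was obtained by Wang and Zhang \cite{wz} by integration along chords.

\section{The Riesz energy and the torsion function}\label{sec-riesz}

In this section $\Om$ is an arbitrary regular set. For $x,y\in\overline\Om$ we write
\[
 z:=x-y,\qquad w:=c(x)-c(y)=z+\tfrac12\nabla u(x)-\tfrac12\nabla u(y).
\]

\subsection{Two integration by parts formulas}

For a function $g=g(t,b)$ on $[0,\infty)^2$ and for $a,a'\ge0$, let
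\begin{align}\label{MJ}
 Mg(t,a,a'):=\frac1\pi\int_0^\pi g\big(t,\,a+a'-2\sqrt{aa'}\cos\theta\big)\,d\theta,
 \qquad Jg(t,b):=\int_0^bg(t,\tau)\,d\tau .
\end{align}
We associate with $g$ the kernel
\[
 \av g(x,y):=Mg\big(|z|^2,u(x),u(y)\big).
\]
The reason for this choice of average is the identity
\begin{align}\label{key}
 \int_0^aMg(t,\tau,a')\,d\tau+\int_0^{a'}Mg(t,a,\tau)\,d\tau=M(Jg)(t,a,a'),
\end{align}
which holds for continuous $g$ by Lemma \ref{lem-app}.

\begin{lemma}[Integration by parts]\label{lem-ibp}
For every $g\in C^1([0,\infty)^2)$,
\begin{align}
 \iint\av g|w|^2&=\iint\av{g-J\p_tg}\,z\cdot w,\label{ibp1}\\
 \iint\av g\,z\cdot w&=\iint\av{tg-J\big(\tfrac n2g+t\,\p_tg\big)}.\label{ibp2}
\end{align}
\end{lemma}

\begin{proof}
Define
\[
 \Theta:=\frac12\int_0^{u(x)}Mg(|z|^2,\tau,u(y))\,d\tau,\qquad
 \widetilde\Theta:=\frac12\int_0^{u(y)}Mg(|z|^2,u(x),\tau)\,d\tau .
\]
For fixed $y$, the function $\Theta$ is of class $C^1(\overline\Om)$ in $x$ and vanishes for $x\in\p\Om$. The same holds for $\widetilde\Theta$ with the roles of $x$ and $y$ exchanged. Applying \eqref{key} to $g$ and to $\p_tg$, we find
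\[
 \Theta+\widetilde\Theta=\tfrac12\av{Jg},\qquad
 \nabla_x\Theta-\nabla_y\widetilde\Theta=\av{J\p_tg}z+\av g(w-z).
\]
Since $\dv_xw=\dv_yw=0$ and $\dv_xz=-\dv_yz=n$, it follows that
\begin{align*}
 \dv_x(\Theta w)-\dv_y(\widetilde\Theta w)
 &=\av{J\p_tg}\,z\cdot w+\av g(|w|^2-z\cdot w),\\
 \dv_x(\Theta z)-\dv_y(\widetilde\Theta z)
 &=\av{J\p_tg}|z|^2+\av g(z\cdot w-|z|^2)+\tfrac n2\av{Jg}.
\end{align*}
Both left-hand sides have zero integral over $\Om\times\Om$.
\end{proof}

\subsection{The singular kernels}

To apply Lemma \ref{lem-ibp} to singular kernels, we truncate them. Fix a smooth nondecreasing function $\eta$ with $\eta=0$ on $[0,1]$ and $\eta=1$ on $[2,\infty)$, and let $\eta_\eps(t):=\eta(t/\eps)$. We first consider
\begin{align}\label{W}
 W(\Om):=\frac12\iint\frac{z\cdot w}{|z|^{\alpha+2}} .
\end{align}
The integral converges absolutely, because $|w|\le C|z|$.

\begin{lemma}[Positivity of $W$]\label{lem-W}
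We have
\begin{align}\label{W2}
 W(\Om)=\frac12\iint\av{(t+b)^{-1-\alpha/2}}|w|^2 .
\end{align}
In particular, $W(\Om)\ge0$, with equality if and only if $\Om$ is a ball.
\end{lemma}

\begin{proof}
Let $g(t,b):=\eta_\eps(t+b)(t+b)^{-1-\alpha/2}$. Then $\p_tg=\p_bg$, so $g-J\p_tg=g(t,0)$. We insert this in \eqref{ibp1} and let $\eps\to0$. Monotone convergence on the left and dominated convergence on the right give \eqref{W2}.

If $W(\Om)=0$, then $c$ equals a constant $c_0$. On each component of $\Om$ we then have $u=r^2-|x-c_0|^2$ for some $r>0$, so each component is a ball centered at $c_0$. Hence $\Om$ is a single ball. The converse is clear.
\end{proof}

\begin{proposition}[Decomposition of the Riesz energy]\label{prp-id}
We have
\begin{align}\label{id}
 D(\Om)=d_sk_s\int_\Om u^{s/2}\,dx+W(\Om)
 +\frac{s-2}4\iint\av{(t+b)^{\frac s2-2}\int_t^{t+b}\tau^{-n/2}\,d\tau}|w|^2 .
\end{align}
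\end{proposition}

\begin{proof}
Let $q:=\frac s2-1\ge0$, so that $q-\frac n2=-1-\frac\alpha2$. Define
\begin{align*}
 h_\eps(t,b)&:=\eta_\eps(t)\,t^{-n/2}(t+b)^q,\\
 g_\eps(t,b)&:=\eta_\eps(t+b)(t+b)^{-1-\alpha/2}
   +q\,(t+b)^{q-1}\int_t^{t+b}\eta_\eps(\tau)\,\tau^{-n/2}\,d\tau .
\end{align*}
Both functions are smooth on $[0,\infty)^2$, since $h_\eps=0$ for $t\le\eps$ and $g_\eps=0$ for $t+b\le\eps$. We have $g_\eps(t,0)=h_\eps(t,0)$ and $(\p_b-\p_t)g_\eps=\p_bh_\eps$. Integrating in $b$ gives
\[
 g_\eps-J\p_tg_\eps=h_\eps .
\]
Next, $\frac n2h_\eps+t\,\p_th_\eps=t^{1-n/2}\,\p_t\big(\eta_\eps(t)(t+b)^q\big)$, and therefore
\[
 th_\eps-J\big(\tfrac n2h_\eps+t\,\p_th_\eps\big)
 =\eta_\eps(t)\,t^{-\alpha/2}
 -\frac2s\,\eta_\eps'(t)\,t^{1-n/2}\big((t+b)^{s/2}-t^{s/2}\big).
\]
Thus \eqref{ibp1} for $g_\eps$, followed by \eqref{ibp2} for $h_\eps$, yields
\begin{align}\label{ideps}
 \iint\frac{\eta_\eps(|z|^2)}{|z|^\alpha}
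 =\frac2s\iint\frac{\eta_\eps'(|z|^2)}{|z|^{n-2}}\av{(t+b)^{s/2}-t^{s/2}}
 +\iint\av{g_\eps}|w|^2 .
\end{align}

As $\eps\to0$, the first and the last integral in \eqref{ideps} converge by monotone convergence. The function $\eta_\eps'(|z|^2)|z|^{2-n}$ is nonnegative, is supported in $\{|z|^2\le2\eps\}$, and has integral $n\omega_n/2$ over $\R^n$. The kernel $\av{(t+b)^{s/2}-t^{s/2}}$ is continuous on $\overline\Om\times\overline\Om$, and on the diagonal it equals
\[
 u(x)^{s/2}\,\frac1\pi\int_0^\pi(2-2\cos\theta)^{s/2}\,d\theta .
\]
So the middle term in \eqref{ideps} converges to a multiple of $\int_\Om u^{s/2}\,dx$, with a factor that depends only on $n$ and $s$. After division by $2$, this proves \eqref{id} up to the value of that factor. The choice $\Om=B_1$, for which $w=0$, shows that it is $d_sk_s$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-torsion}}

Since $s\ge2$, the last term in \eqref{id} is nonnegative. Hence
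\begin{align}\label{DW}
 D(\Om)\ge d_sk_s\int_\Om u^{s/2}\,dx+W(\Om),
\end{align}
with equality for balls. The theorem now follows from Lemma \ref{lem-W}. \qed

\section{Estimates for the torsion function}\label{sec-torsion}

Again $\Om$ is an arbitrary regular set. We compare $\int_\Om u^{s/2}\,dx$ with the right-hand side of \eqref{main2}. The error is measured by
\[
 Q(\Om):=\int_{\p\Om}H\,c\cdot\nu\,d\mathcal H^{n-1},
\]
the first variation of the perimeter along $c$. The next lemma is a variant of the computation in \cite{weinberger}.

\begin{lemma}[Subharmonicity of $\rho$]\label{lem-rho}
The function $\Delta\rho$ is bounded and nonnegative in $\Om$, and $\int_\Om\Delta\rho\,dx=Q(\Om)$.
\end{lemma}

\begin{proof}
The matrix $S:=\nabla c=I+\frac12\nabla^2u$ is symmetric, trace-free and divergence-free. From $\nabla p=I-S$ and $\nabla u=-2p$ we get
\[
 \rho\nabla\rho=-Sp,\qquad\dv(\rho\nabla\rho)=-S:(I-S)=|S|^2 .
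\]
Hence $\rho\Delta\rho=|S|^2-|Sp|^2/\rho^2$. This is bounded, and it is nonnegative because $|p|\le\rho$. On $\p\Om$ we have $\p_\nu\rho=-\nu\cdot S\nu$, which is the tangential divergence of $c$. The divergence theorem in $\Om$ and on $\p\Om$ gives the last claim.
\end{proof}

Let
\begin{align}\label{Lam}
 \Lambda:=\frac{s\,k_s}{n+2}\quad\text{if }2\le s<4,\qquad
 \Lambda:=\frac45\,\frac{s\,k_s}{n+2}\quad\text{if }s\ge4 .
\end{align}
The following lemma provides the coefficients of the vector field used in the comparison. In its statement and proof, $u$ and $\rho$ are independent real variables.

\begin{lemma}[Auxiliary functions]\label{lem-AB}
There are continuous, piecewise $C^1$ and locally Lipschitz functions $A,B:[0,\infty)\to[0,\infty)$ with the following properties:
\begin{itemize}
\item[i)] $A(0)=s+1$ and $B(0)=s$;
\item[ii)] $\int_0^uB(\tau)\,d\tau\le2\Lambda u$ for all $u\ge0$;
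\item[iii)] for all but finitely many $u>0$ and all $\rho\ge\sqrt u$, the function $\Phi(u,\rho):=A(u)-B(u)/\rho$ satisfies
\[
 \mathcal L\Phi:=n\Phi-2(\rho^2-u)\,\p_u\Phi\le nk_su^{s/2},
\]
and the inequality is strict if $\rho\ne1$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: The basic construction.}
Let $F(u):=k_su^{s/2}$ for $0\le u\le1$, and extend $F$ to $u\ge1$ by its tangent line at $1$. Then $F$ is $C^1$, convex and strictly increasing, and $F(u)\le k_su^{s/2}$. With $\ell:=1-(1-u)r^2$, define
\[
 \varphi(u):=n\int_0^1F(\ell)\,r^{n-1}\,dr,\qquad
 \psi(u):=2n\int_0^1F'(\ell)(1-r^2)\,r^{n-1}\,dr .
\]
Since $\ell\ge1-r^2$, the product $F''(\ell)(1-r^2)$ is bounded. So $\varphi$ and $\psi$ are Lipschitz, and they are $C^1$ away from $u=1$, with $\varphi'>0$ and $\psi'\ge0$. By \eqref{ks},
\begin{align}\label{values}
 \varphi(0)=1,\qquad\psi(0)=s,\qquad
 \psi(u)=\psi_1:=\frac{2s\,k_s}{n+2}\quad\text{for }u\ge1 .
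\end{align}
Integrating the $r$-derivatives of $r^nF(\ell)$ and of $r^n(1-r^2)F'(\ell)$ over $(0,1)$, we obtain
\[
 n\varphi-2(1-u)\varphi'=nF,\qquad n\psi-2(1-u)\psi'=4\varphi' .
\]
Consequently, $\Phi_0:=\varphi+(1-1/\rho)\psi$ satisfies
\begin{align}
 \mathcal L\Phi_0-nF
 &=-2(\rho^2-1)\varphi'+\frac{\rho-1}\rho\big(4\varphi'-2(\rho^2-1)\psi'\big)\notag\\
 &=-\frac{2(\rho-1)^2}\rho\big((\rho+2)\varphi'+(\rho+1)\psi'\big).\label{LPhi}
\end{align}
This vanishes for $\rho=1$ and is negative otherwise. If $s<4$, we take $A:=\varphi+\psi$ and $B:=\psi$. Then i) and iii) follow from \eqref{values} and \eqref{LPhi}, and ii) follows from $\psi\le\psi_1=2\Lambda$.

\medskip\noindent
\emph{Step 2: The case $s\ge4$.}
Now $n\ge5$ and $2\Lambda=\frac45\psi_1$. We keep $A:=\varphi+\psi$ and set
\[
 B:=\psi-\kappa\ge0,\qquad\kappa(u):=\psi_1\min\big\{\tfrac45(u-1)_+^2,\,1\big\}.
\]
Property i) is unchanged, and $\Phi=\Phi_0+\kappa/\rho$. We have $\kappa'\ge0$, and $\rho\ge1$ wherever $\kappa\ne0$. Hence $\mathcal L\Phi\le\mathcal L\Phi_0+n\kappa$. For $u\ge1$, Taylor's formula gives
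\[
 k_su^{s/2}-F(u)\ge\frac{s\,k_s}4(u-1)^2=\frac{n+2}8\,\psi_1(u-1)^2\ge\kappa(u).
\]
Together with \eqref{LPhi}, this proves iii).

It remains to check ii). Since $k_s\ge k_4=(n+2)(n+4)/8$, we have $s/\psi_1\le4/(n+4)\le\frac49$. On $[0,1]$ the function $F'$ is convex, and hence so is $\psi$. Therefore
\[
 \int_0^1\psi\,d\tau\le\frac{s+\psi_1}2\le\frac{13}{18}\,\psi_1 .
\]
As $\psi$ is nondecreasing, this gives ii) for $u\le1$. For $u\ge1$,
\[
 \frac1{\psi_1}\int_0^uB\,d\tau-\frac45u
 \le\frac{13}{18}-\frac45+\int_0^\infty\Big(\frac15-\frac45\tau^2\Big)_+d\tau
 =-\frac1{90}. \qedhere
\]
\end{proof}

\begin{proposition}[Lower bound for the moment]\label{prp-moment}
Every regular set $\Om$ satisfies
\begin{align}\label{moment}
 k_s\int_\Om u^{s/2}\,dx\ge|\Om|\Big(\frac{n|\Om|}{P(\Om)}\Big)^s
 \Big(1-\Lambda\,\frac{Q(\Om)}{P(\Om)}\Big).
\end{align}
The inequality is strict if $Q(\Om)>0$.
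\end{proposition}

\begin{proof}
Under dilations $Q$ scales like $P$, so both sides of \eqref{moment} are homogeneous of degree $n+s$. We may thus assume $P(\Om)=n|\Om|$. Let $\Psi(u):=\int_0^uB\,d\tau$, and consider the vector field
\[
 Y:=\Phi(u,\rho)\,p-\tfrac12\Psi(u)\,\nabla(1/\rho).
\]
It is continuous on $\overline\Om$ and locally Lipschitz in $\Om$. The level sets of $u$ are null sets, since $\Delta u\ne0$. We use $\nabla u=-2p$, $\dv p=n$ and $|p|^2=\rho^2-u$. The two terms containing $p\cdot\nabla(1/\rho)$ cancel, and we find that a.e.\ in $\Om$
\[
 \dv Y=\mathcal L\Phi-\tfrac12\Psi(u)\,\Delta(1/\rho)
 =\mathcal L\Phi+\frac{\Psi(u)}{2\rho^2}\,\Delta\rho-\frac{\Psi(u)}{\rho^3}\,|\nabla\rho|^2 .
\]
In particular, $\dv Y$ is bounded. By Lemma \ref{lem-AB} we have $0\le\Psi(u)\le2\Lambda u\le2\Lambda\rho^2$. Since $\Delta\rho\ge0$, it follows that
\begin{align}\label{divY}
 \dv Y\le nk_su^{s/2}+\Lambda\,\Delta\rho,
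\end{align}
with strict inequality a.e.\ on $\{\rho\ne1\}$.

On $\p\Om$ we have $Y\cdot\nu=(s+1)\rho-s$. Also $\int_{\p\Om}\rho\,d\mathcal H^{n-1}=\int_\Om\dv p\,dx=n|\Om|$. Integrating \eqref{divY} and using Lemma \ref{lem-rho}, we arrive at
\[
 n|\Om|=(s+1)n|\Om|-sP(\Om)\le nk_s\int_\Om u^{s/2}\,dx+\Lambda Q(\Om),
\]
which is \eqref{moment}. If $Q(\Om)>0$, then $\rho$ is not constant, so the inequality is strict.
\end{proof}

The upper bound on $\alpha$ in \eqref{range} is dictated by the next lemma.

\begin{lemma}\label{lem-range}
If \eqref{range} holds, then $\alpha\Lambda\le s$.
\end{lemma}

\begin{proof}
For $n=4$ we need $\alpha k_s\le6$. Here $k_s=(6-\alpha)(8-\alpha)/8$, and
\[
 48-\alpha(6-\alpha)(8-\alpha)=(2-\alpha)(\alpha^2-12\alpha+24)\ge0
 \qquad\text{for }0<\alpha\le2 .
\]
For $n\ge5$ we have $s\ge4$, and we need $\alpha k_s\le\frac54(n+2)$. If $n=5$, then
\[
 \frac d{ds}\log k_s
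 =\frac12\sum_{j\ge1}\Big(\frac1{j+\frac s2}-\frac1{j+\frac{s+5}2}\Big)
 \le\frac12\Big(\frac13+\frac14+\frac15\Big)<1 .
\]
Hence $\alpha k_{5-\alpha}$ increases on $(0,1]$ and is at most $k_4=\frac{63}8<\frac{35}4$. If $n=6$, then $\alpha k_s\le\frac12k_6=10$. If $n=7$, then $\alpha k_s\le\frac14k_7=\frac{1024}{35\pi}<\frac{45}4$.
\end{proof}

\section{Proof of Theorem \ref{thm-main} and Corollary \ref{cor-balls}}\label{sec-proof}

From now on we assume \eqref{range}.

\subsection{The inequality for minimizers}

The Euler--Lagrange equation ties the loss $Q$ in \eqref{moment} to the gain $W$ in \eqref{DW}.

\begin{proposition}\label{prp-min}
Let $\Om$ be a minimizer with $sD(\Om)\le P(\Om)$. If $\Om$ is not a ball, then \eqref{main2} holds with strict inequality.
\end{proposition}

\begin{proof}
By (K2), $\Om$ is regular. We omit the argument $\Om$ from $P$, $D$, $Q$ and $W$. Since $\alpha+1<n$, the potential $v$ is of class $C^1(\R^n)$. We multiply \eqref{EL} by $c\cdot\nu$ and integrate over $\p\Om$. Using $\dv c=0$ and symmetrizing in $x$ and $y$, we get
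\begin{align}\label{QW}
 Q=-\int_\Om c\cdot\nabla v\,dx=\alpha\iint\frac{z\cdot c(x)}{|z|^{\alpha+2}}=\alpha W .
\end{align}
As $\Om$ is not a ball, $W>0$ by Lemma \ref{lem-W}, and so $Q>0$.

Let $\vartheta:=sW/P$. By \eqref{DW} we have $W<D\le P/s$, so that
\[
 0<\vartheta<1,\qquad W=\vartheta P/s\ge\vartheta D .
\]
By \eqref{QW} and Lemma \ref{lem-range}, $\Lambda Q/P\le\vartheta$. Denote the right-hand side of \eqref{main2} by $D_0$. Then \eqref{DW} and Proposition \ref{prp-moment} give
\[
 D>(1-\vartheta)D_0+\vartheta D .
\]
Since $\vartheta<1$, we conclude that $D>D_0$.
\end{proof}

\subsection{Generalized minimizers}

To pass from minimizers to arbitrary sets we use generalized minimizers. For $(n,\alpha)=(3,1)$, their existence and a lower bound on the masses of their components were established in \cite{kmn}; see \cite{np} for other kernels. We include a short derivation from (K1).

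\begin{lemma}[Existence and mass bound]\label{lem-gen}
For every $m>0$ there is a generalized minimizer of mass $m$. Every component of any such generalized minimizer has mass at least $\omega_n\big(n/(3f(m))\big)^n$.
\end{lemma}

\begin{proof}
Consider a finite decomposition $m=\sum_im_i$ with $m_i>0$ and $e(m)=\sum_ie(m_i)$. After relabeling, $f(m_1)\le f(m)$. By subadditivity, $e(m_1+m_i)=e(m_1)+e(m_i)$ for $i\ne1$. If in addition $m_i\le m_1$, then \eqref{scal} gives
\[
 e(m_i)\le\big((1+m_i/m_1)^2-1\big)e(m_1)\le3m_if(m_1).
\]
So the smallest of the masses $m_i$ satisfies $f(m_i)\le3f(m)$, and the last inequality in \eqref{scal} yields the asserted lower bound.

In particular, the number of terms in such a decomposition is bounded. Choose one with the largest number of terms. Then no $m_i$ can be split further, and each $e(m_i)$ is attained by (K1).
\end{proof}

\subsection{Conclusion}

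\begin{proof}[Proof of Theorem \ref{thm-main}]
Fix $m>0$. As in \cite{gz4}, we minimize $f$ over $(0,m]$. By \eqref{scal} the minimum is attained at some $\mu$. The value $f(\mu)$ is a weighted average of the energies per unit mass of the components of a generalized minimizer of mass $\mu$. Hence any such component $\Om$ satisfies $E(\Om)/|\Om|=f(\mu)$. For $0<\tau\le1$ it follows that
\[
 \frac{\tau^{-1}P(\Om)+\tau^sD(\Om)}{|\Om|}=\frac{E(\tau\Om)}{|\tau\Om|}\ge\frac{E(\Om)}{|\Om|}.
\]
Differentiating at $\tau=1$ gives $sD(\Om)\le P(\Om)$. Thus $\Om$ satisfies \eqref{main2}, by Proposition \ref{prp-min} or because it is a ball. With $R:=n|\Om|/P(\Om)$ we obtain
\[
 f(m)\ge\frac{E(\Om)}{|\Om|}\ge\frac nR+d_sR^s\ge f_0 .
\]
This proves \eqref{main1}.

Now let $\Om$ be any set as in the theorem, and let $\sigma$ be the ratio of the left-hand side of \eqref{main2} to the right-hand side. Then
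\begin{align}\label{sigma}
 \min_{\tau>0}\frac{E(\tau\Om)}{|\tau\Om|}
 =\min_{r>0}\Big(\frac nr+\sigma d_sr^s\Big)=\sigma^{1/(s+1)}f_0 .
\end{align}
By \eqref{main1}, $\sigma\ge1$, which is \eqref{main2}. If $\sigma=1$, the optimal dilate in \eqref{sigma} gives equality in \eqref{main1}. It is therefore a minimizer, and it satisfies $sD=P$. By Proposition \ref{prp-min} it is a ball. Finally, equality in \eqref{main1} forces $\sigma=1$, so that $\Om$ is a ball, and its radius must be $R_0$. The converse statements are immediate.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-balls}]
Let $|\Om|=|B_R|\le m_0$ and $\xi:=P(\Om)/P(B_R)\ge1$. By \eqref{main2},
\[
 E(\Om)\ge\xi P(B_R)+\xi^{-s}D(B_R).
\]
Since $sD(B_R)\le P(B_R)$, the right-hand side is strictly increasing for $\xi\ge1$. Part i) follows from the equality case of the isoperimetric inequality.

By subadditivity and \eqref{main1}, $e(jm_0)=f_0jm_0$ for $j\in\N$. Conversely, if $e(m)=f_0m$, then every component of every generalized minimizer of mass $m$ gives equality in \eqref{main1}, and so has mass $m_0$. Together with Lemma \ref{lem-gen}, this proves ii).
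\end{proof}

\section{Proof of Theorem \ref{thm-large}}\label{sec-large}

For large $m$, let $j:=\lfloor m/m_0\rfloor$. The smooth function $e_B(\mu)/\mu$ has its minimum $f_0$ at $m_0$, and $m/j-m_0=O(1/m)$. Hence
\begin{align}\label{excess}
 0\le e(m)-f_0m\le j\,e_B(m/j)-f_0m=O(1/m).
\end{align}

Let $m_k\to\infty$, and let $\Om_k$ be any component of any generalized minimizer of mass $m_k$. By \eqref{main1}, each component makes a nonnegative contribution to $e(m_k)-f_0m_k$. So \eqref{excess} implies
\[
 E(\Om_k)-f_0|\Om_k|\to0 .
\]
The masses $|\Om_k|$ are bounded above by (K3) and bounded away from zero by Lemma \ref{lem-gen}. The sets $\Om_k$ are connected, so (K4) bounds their diameters. By compactness in $BV$ and lower semicontinuity of $E$, every subsequence has a further subsequence that converges in $L^1$, after translations, to a set of positive mass that gives equality in \eqref{main1}. By Theorem \ref{thm-main}, therefore, $\Om_k\to B_{R_0}$ in $L^1$ after translations.

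We claim that $\Om_k$ is a ball for large $k$. Write $|\Om_k|=\omega_nR_k^n$ and $\widetilde\Om_k:=\Om_k/R_k$. This set minimizes $P+\gamma_kD$ at volume $\omega_n$, where $\gamma_k:=R_k^{s+1}\to R_0^{s+1}$, and it converges to $B_1$. Since $(n+1)/\alpha>2$, we may apply (K5) with $\gamma:=2R_0^{s+1}$. For large $k$ we get
\[
 P(\widetilde\Om_k)-P(B_1)\ge\gamma\big(D(B_1)-D(\widetilde\Om_k)\big)
 \ge\frac\gamma{\gamma_k}\big(P(\widetilde\Om_k)-P(B_1)\big).
\]
As $\gamma/\gamma_k\to2$, this forces $P(\widetilde\Om_k)=P(B_1)$, and the claim follows.

The sequence and the components were arbitrary. Hence, given any open interval $I$ containing $m_0$, for all large $m$ every generalized minimizer of mass $m$ consists of balls with masses in $I$. The minimum of $e_B(\mu)/\mu$ at $m_0$ is nondegenerate, so $e_B''(m_0)>0$, and we may choose $I$ so that $e_B$ is strictly convex on it. If the $N$ balls had unequal masses, we would get $e(m)>Ne_B(m/N)$, contrary to subadditivity. So the masses are equal and $e(m)=Ne_B(m/N)$. Since $e(m)\le j\,e_B(m/j)$ for all $j\in\N$, the proof is complete. \qed

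\appendix
\section{Appendix}

\begin{lemma}[Angular averages]\label{lem-app}
Identity \eqref{key} holds for every continuous $g$ and all $t,a,a'\ge0$.
\end{lemma}

\begin{proof}
The variable $t$ is only a parameter. Both sides of \eqref{key} are linear in $g(t,\cdot)$ and continuous under locally uniform convergence. By the Weierstrass theorem it suffices to consider $g=b^j$ with an integer $j\ge0$. Since $a+a'-2\sqrt{aa'}\cos\theta=|\sqrt a-\sqrt{a'}e^{i\theta}|^2$, the binomial theorem and Parseval's identity give
\[
 M(b^j)=\sum_{l=0}^j\binom jl^2a^l(a')^{j-l}.
\]
For $1\le l\le j$, the coefficient of $a^l(a')^{j+1-l}$ on the left-hand side of \eqref{key} is therefore
\[
 \frac1l\binom j{l-1}^2+\frac1{j+1-l}\binom jl^2
 =\frac{l+(j+1-l)}{(j+1)^2}\binom{j+1}l^2=\frac1{j+1}\binom{j+1}l^2 .
\]
For $l=0$ and $l=j+1$ it is $1/(j+1)$. So the left-hand side equals $M(b^{j+1})/(j+1)=M(Jg)$.
\end{proof}

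\end{document}
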